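# How Many Covariates Can Logistic G-computation Adjust for in Randomized Clinical Trials? Distribution-Free Validity and a Sharp Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** G-computation with a logistic working model is a standard covariate-adjusted analysis of a binary endpoint. Its existing justification tolerates misspecification, but requires regular covariates or a fitted model that converges. In this article, we remove these requirements. With $n$ subjects and $p$ regression coefficients, the usual Wald and score intervals have asymptotically exact coverage, uniformly over all covariate distributions, whenever $p\log n=o(\sqrt n)$. The only distributional condition is that the covariates leave some outcome variance unexplained. The result covers separated data and models selected by AIC or BIC, and it extends to stratified randomization. For arm-specific working models, the condition on $p$ is also necessary, including its logarithm, even when the maximum likelihood estimator exists. For main-effects models, it is necessary up to the logarithm. In this generality the fitted model need not have a deterministic limit, and we obtain a mixed normal limit for the estimator by a change of measure.

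## 1 Introduction

In randomized clinical trials, the unadjusted comparison of two response rates needs no assumption on the baseline covariates. Adjustment can improve precision, and regulators would like it to do so without adding assumptions. For binary outcomes, the US Food and Drug Administration (2023) describes g-computation for this purpose: fit a logistic regression, predict each subject's response under both arms, and average. The same guidance asks sponsors to consult the agency when the number of covariates is large relative to the sample size, but it does not say how large that is.

The robustness of g-computation to a wrong model is well understood (Freedman, 2008; Moore and van der Laan, 2009; Guo and Basse, 2023; Ye et al., 2023). It extends to stratified designs (Wang et al., 2023; Bannick et al., 2025) and to data-adaptive working models (Van Lancker et al., 2024). These arguments replace the fitted regression by a deterministic limit, whose existence is either assumed or derived from moment and curvature conditions. Rare categories, extreme covariate values and separation can violate such conditions.

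Zhang et al. (2025a) propose a score test for g-computation. In their simulations, the type I error rates of both the Wald and score tests increase with the number of covariates. Zhang et al. (2025b) compute the first-order bias for fixed $p$ and bound it by a multiple of $p/n$. For least squares, the role of the order $p\asymp\sqrt n$ is known under leverage or moment conditions (Lei and Ding, 2021; Jiang et al., 2025). For generalized linear models, Zhao et al. (2026) point to the same order and propose a jackknife correction, which they analyze with bounded covariates and well-conditioned design matrices. Alene et al. (2026) compare this and other corrections. To our knowledge, no existing result determines when ordinary logistic g-computation is valid without conditions on the covariates.

This article makes two contributions.

1. We prove that ordinary logistic g-computation is uniformly valid over all covariate distributions when $p=o(\sqrt n/\log n)$. No moment, eigenvalue, leverage or non-separation condition is needed.
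2. We prove that this order is exact for arm-specific models. Thus the order $\sqrt n$ suggested by bias expansions is too optimistic in the worst case.

Logarithms occur in two related results for different reasons. In the sparsity condition of Bloniarz et al. (2016), the logarithm pays for variable selection, whereas ours is needed for a prespecified model. Chardon et al. (2026) show that the worst-case log-likelihood ratio in a correctly specified logistic model is of order $p\log(en/p)$. Our result concerns fitted probabilities under misspecification.

Section 2 introduces the estimators. Section 3 states the theorems, Section 4 gives their consequences for tests and intervals, and Section 5 discusses their limits. All proofs are in Appendix A.

## 2 Preliminaries

Consider a trial with two arms and fixed allocation probabilities $\pi_1\in(0,1)$ and $\pi_2=1-\pi_1$. Subject $i$ has baseline covariates $W_i$, binary potential outcomes $Y_i(1),Y_i(2)$, and assigned arm $A_i\in\{1,2\}$. We observe $D_i=(Y_i,A_i,W_i)$, where $Y_i=Y_i(A_i)$. The triplets $(Y_i(1),Y_i(2),W_i)$ are i.i.d. from a law that may change with $n$. The target is $\mu=(\mu_1,\mu_2)^\top$, where $\mu_a=\mathbb E[Y_i(a)]$. Except in Section 3.2 and where we refer to it, randomization is simple: the $A_i$ are i.i.d. and independent of the triplets.

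### 2.1 G-computation with logistic working models

Let $m(t)=1/(1+e^{-t})$, and let $Z_i$ be any vector of transformations of $W_i$. The working model for Arm $a$ is $m(\beta^\top X_{i(a)})$, with either

- the *homogeneous* (main-effects) design $X_{i(a)}=(I(a=1),I(a=2),Z_i^\top)^\top$, or
- the *heterogeneous* (arm-specific) design $X_{i(a)}=(I(a=1)(1,Z_i^\top),\,I(a=2)(1,Z_i^\top))^\top$.

Put $X_i=X_{i(A_i)}$, $\xi_i=(2Y_i-1)X_i$ and $\ell(t)=\log(1+e^{-t})$. The negative log-likelihood is $L(\beta)=\sum_i\ell(\beta^\top\xi_i)$. The maximum likelihood estimator (MLE) need not exist, so we call any data-dependent $\hat\beta$ a *near-MLE* if

$$
L(\hat\beta)\le\inf_\beta L(\beta)+\sqrt n,\qquad
\Big|\sum_{i:A_i=a}\{Y_i-m(\hat\beta^\top X_i)\}\Big|\le1\quad(a=1,2).\tag{1}
$$

If the residuals in one arm sum to $R$, moving that arm's intercept lowers $L$ by at least $2R^2/n$. Hence every $\beta$ within $1/n$ of the infimum satisfies (1), whether or not the data are separated. The g-computation estimator is

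$$
\hat\mu_a=\frac1n\sum_{i=1}^n m(\hat\beta^\top X_{i(a)}).
$$

Fix $\kappa\in(0,1/4)$. Let $\mathcal P_p$ contain all laws and transformations for which $X_i$ has dimension at most $p$ and

$$
\mathbb E\big[\min_a\mathrm{Var}\{Y_i(a)\mid W_i\}\big]\ge\kappa.\tag{2}
$$

Condition (2) prevents the covariates from determining the outcomes. It allows individual risks to equal 0 or 1, and it does not restrict the covariate distribution.

### 2.2 Variance estimators and test statistics

For each $\beta$, let $\psi_\beta(D)\in\mathbb R^2$ be the augmented inverse probability weighting function, with components

$$
\psi_{a,\beta}(D)=\frac{I(A=a)}{\pi_a}\{Y-m(\beta^\top X_{(a)})\}+m(\beta^\top X_{(a)})-\mu_a .
$$

It has mean zero for every $\beta$. Denote its covariance matrix by $V(\beta)$. Conditioning on $(A,W)$ and using (2) gives $V(\beta)\succeq\kappa I_2$. By (1),

$$
\hat\mu-\mu=\frac1n\sum_{i=1}^n\psi_{\hat\beta}(D_i)+O(1/n).\tag{3}
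$$

Let $\hat\Sigma$ be either of two standard variance estimators, labelled II and III by Zhang et al. (2025a). For the first, $n\hat\Sigma$ is the sample covariance of $\psi_{\hat\beta}(D_i)$, with $\pi_a$ replaced by the observed proportion. For the second, due to Ye et al. (2023), write $m_a=m(\hat\beta^\top X_{(a)})$. Then $n\hat\Sigma$ is the sample analogue of the matrix with diagonal and off-diagonal entries

$$
\begin{gathered}
\pi_a^{-1}\mathrm{Var}[Y(a)-m_a]+2\mathrm{Cov}[Y(a),m_a]-\mathrm{Var}[m_a],\\
\mathrm{Cov}[Y(1),m_2]+\mathrm{Cov}[Y(2),m_1]-\mathrm{Cov}[m_1,m_2],
\end{gathered}\tag{4}
$$

where moments involving $Y(a)$ are computed in Arm $a$.

For a nonzero vector $c$, put $T_c=c^\top(\hat\mu-\mu)/(c^\top\hat\Sigma c)^{1/2}$. At the true parameter value, the Wald statistic for $\mu_2-\mu_1$ is $T_c^2$ with $c=(-1,1)^\top$. The score statistic of Zhang et al. (2025a) is $T_c^2/(1+T_c^2/n)$, with the same $c$ for the difference and $c=(-\mu_2/\mu_1,1)^\top$ for the ratio.

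## 3 Theory: A Sharp Threshold for the Number of Covariates

### 3.1 Limit distribution without regularity conditions

The matrix $V(\hat\beta)$ may stay random in the limit. We say that $U_n$ is *asymptotically $N(0,V_n)$* if every subsequence has a further subsequence along which $(U_n,V_n)$ converges in law to $(V^{1/2}G,V)$, where $G$ is standard normal and independent of $V$. Our main result is the following (see Sections A.1–A.5 for the proof).

**Theorem 1.** *Suppose that $p\log n/\sqrt n\to0$. For either working model, any sequence of laws in $\mathcal P_p$, and any sequence of near-MLEs:*

*(a) $\sqrt n(\hat\mu-\mu)$ is asymptotically $N(0,V(\hat\beta))$;*

*(b) $n\hat\Sigma-V(\hat\beta)\to0$ in probability, and $T_{c_n}\to N(0,1)$ in law for all nonrandom $c_n\neq0$;*

*(c) the largest difference between the estimators $\hat\mu$ given by two near-MLEs is $o_P(n^{-1/2})$.*

**Remark 1.** A random limiting variance occurs with a single covariate. Let $Z=\pm1$ with equal probabilities and $\mathrm{pr}(Y(a)=1\mid Z)=m(Z)$, except that, with probability $1/n$, a subject has $Z=n^2$ and $Y(1)=Y(2)=0$. In the heterogeneous model, an arm's fitted slope tends to 0 if the arm contains such a subject and to 1 otherwise. Both events have positive limiting probability, so the fitted regression cannot be replaced by a deterministic limit.

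The proof has three steps. First, adding $O(\sqrt n)$ random subjects barely changes the predictions of any near-MLE. Second, a particular auxiliary fit has total leave-one-out sensitivity $O(p\log n)$. Third, we replace $O(\sqrt n)$ subjects by a random process that pushes the estimator in a chosen direction. The first two steps determine both the displacement and the associated change of measure, and only a mixed normal law is compatible with the two.

### 3.2 Stratified randomization

Let the stratum $S_i$ be a function of $W_i$ with a fixed number of levels, each with probability bounded away from zero. Suppose that the assignments are independent of the triplets given $(S_1,\dots,S_n)$, and that

$$
\sum_i I(S_i=s)\{I(A_i=2)-\pi_2\}=o_P(\sqrt n)\quad\text{for every }s.\tag{5}
$$

Stratified permuted blocks and stratified biased coins satisfy (5). With expectations taken under simple randomization, define

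$$
c_s(\beta)=\mathbb E[\psi_\beta\mid S=s,A=2]-\mathbb E[\psi_\beta\mid S=s,A=1],
$$

$$
V^\circ(\beta)=V(\beta)-\pi_1\pi_2\sum_s\mathrm{pr}(S=s)\,c_s(\beta)c_s(\beta)^\top.\tag{6}
$$

This is the usual correction for stratification (Wang et al., 2023). It remains valid in the present generality (see Section A.5 for the proof).

**Theorem 2.** *Under such a design and the remaining conditions of Theorem 1, $\sqrt n(\hat\mu-\mu)$ is asymptotically $N(0,V^\circ(\hat\beta))$, and $V^\circ(\hat\beta)\succeq\kappa I_2$. Moreover, $n\hat\Sigma-V(\hat\beta)\to0$ in probability, and the sample analogue of (6) is consistent for $V^\circ(\hat\beta)$.*

### 3.3 Necessity of the threshold

We next show that the dimension condition cannot be weakened for the heterogeneous model (see Section A.6 for the proof).

**Theorem 3.** *Consider the two-sided level-$\alpha$ Wald and score tests of $\mu_1=\mu_2$.*

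*(a) For the heterogeneous model, suppose that $p\log n/\sqrt n$ is bounded away from zero along a subsequence. Along it, there are laws in $\mathcal P_p$ with $\mu_1=\mu_2$ such that the MLE exists uniquely with probability tending to one, and the lower limit of each test's type I error rate exceeds $\alpha$. If $p\log n/\sqrt n\to\infty$, the type I error rates tend to one.*

*(b) For the homogeneous model, fitted to within $1/n$ of $\inf L$, the same conclusions about type I error hold with $p/\sqrt n$ in place of $p\log n/\sqrt n$.*

In part (a), a group of four coefficients accumulates a bias of order $(\log n)/n$. It does so through rare covariate values at about $\log n$ different scales, each of which is predicted correctly when sampled and incorrectly when not.

## 4 Methodology: Wald and Score Inference

Theorems 1 and 3 give the following characterization.

**Corollary 1.** *Let $\mathrm{CI}$ be the Wald or score interval for $\mu_2-\mu_1$. For the heterogeneous model,*

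$$
\sup_{\mathcal P_p}\ \sup_{\text{near-MLEs}}\big|\mathrm{pr}(\mu_2-\mu_1\in\mathrm{CI})-(1-\alpha)\big|\to0
\quad\Longleftrightarrow\quad \frac{p\log n}{\sqrt n}\to0 .
$$

*For the homogeneous model, $p\log n/\sqrt n\to0$ is sufficient and $p/\sqrt n\to0$ is necessary.*

Uniformity holds because Theorem 1 applies to every sequence of laws and fitting rules. Sufficiency also covers one-sided tests and the score interval for the ratio. Condition (2) gives $\kappa\le\mu_a\le1-\kappa$, so the delta method extends it to the log risk ratio and the log odds ratio. Under stratified randomization, Theorem 2 shows that these procedures are asymptotically conservative, and that using (6) makes them asymptotically exact.

The same conclusions hold after variable selection. Suppose that a submodel keeps both arm intercepts, is fitted to within $1/n$, and has AIC or BIC no larger than that of the full model. This is the case for best-subset selection and for backward elimination by either criterion. Its negative log-likelihood then exceeds $\inf L$ by $O(p\log n)$, so its fit is a near-MLE for large $n$. The interval that ignores selection is therefore uniformly valid. By Theorem 1(c), this remains true if the analyst reports the most favourable of all such models.

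## 5 Discussion

In this paper, we have shown that the large-sample validity of logistic g-computation needs no assumption on the covariate distribution, provided that $p\log n$ is small relative to $\sqrt n$. For arm-specific models, no weaker restriction on $p$ suffices. The threshold concerns the unmodified estimator in the worst case. More covariates may be tolerated for particular laws, or with bias-corrected estimators such as those of Zhao et al. (2026). The results are asymptotic and do not give a numerical cutoff for a particular trial.

Several questions remain open. First, a logarithmic gap remains for the homogeneous model, and we have not treated models with a prespecified subset of interactions unless their fits are near-MLEs of the heterogeneous model. Second, (2) excludes marginal event rates that tend to zero. Finally, our proofs use bounded predictions and never invert the information matrix. They therefore do not cover Poisson working models or the sandwich variance estimator, labelled I by Zhang et al. (2025a).

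## Appendix A: Proofs

In Sections A.1–A.5, put $k=p\log n=o(\sqrt n)$. Let $P$ be the law of one observation under simple randomization. The notation $Pg$ integrates over a new observation, holding any fitted parameters fixed. Constants $c,C$ do not depend on $n$, $p$ or $P$. We write $L_T$ for the negative log-likelihood of a data set $T$, and

$$
\varphi(x)=\min(x^2,|x|).
$$

### A.1 Uniform deviations

The first lemma is a standard symmetrization bound in the style of Vapnik and Chervonenkis (1971).

**Lemma 1.** *Let $\mathcal G$ be one of the following classes:*

- *the functions $\Gamma\{D,m(\beta^\top X_{(1)}),m(\beta^\top X_{(2)}),m(\gamma^\top X_{(1)}),m(\gamma^\top X_{(2)})\}$ indexed by $\beta,\gamma$, where $\Gamma$ is bounded by $C$ and is $C$-Lipschitz in its last four arguments;*
- *the indicators of Boolean combinations of at most four half-spaces in $\xi$.*

*For $N\le2n$ i.i.d. observations, with probability at least $1-C/n$, all $g\in\mathcal G$ satisfy*

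$$
\Big|\sum_{i=1}^N\{g(D_i)-Pg\}\Big|\le C\big(\sqrt{kNPg^2}+k\big).\tag{7}
$$

*For $g\ge0$, each of $\sum_i g(D_i)$ and $NPg$ is then at most twice the other plus $Ck$.*

*Proof.* In the first case, round $m$ down to a multiple of $1/n$. This changes $g$ by $O(1/n)$, which (7) absorbs. On $4n$ points, the rounded values are determined by the signs of $O(n^2)$ affine functions of $(\beta,\gamma)$. Thus, in both cases, the class takes at most $e^{Ck}$ vectors of values on any $4n$ points.

Let $(D_i')$ be an independent copy of the sample. Randomly swapping $D_i$ with $D_i'$, Hoeffding's inequality and a union bound show that, with probability at least $1-1/n$,

$$
\Big|\sum_i\{g(D_i)-g(D_i')\}\Big|^2\le Ck\sum_i\{g(D_i)^2+g(D_i')^2\}\quad\text{for all }g.
$$

For any $g$ chosen from the first sample, the inequalities $|\sum_i\{g(D_i')-Pg\}|\le2\sqrt{NPg^2}$ and $\sum_ig(D_i')^2\le4NPg^2$ hold together with conditional probability at least $1/2$. This proves (7) with $NPg^2+\sum_ig(D_i)^2$ in place of $NPg^2$. Applying that bound to $g^2$ gives $\sum_ig(D_i)^2\le2NPg^2+Ck$, and (7) follows. For $g\ge0$, use $Pg^2\le CPg$. ∎

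In particular, these classes obey a uniform law of large numbers when $N\ge n/2$.

### A.2 Stability under $\sqrt n$ additional subjects

**Lemma 2.** *Let $T_0$ and $T_1$ be independent i.i.d. samples, with $n/2\le|T_0|\le n$ and $|T_1|=O(\sqrt n)$. Let $\mathcal B$ be the set of all $\beta$ such that $L_T(\beta)\le\inf L_T+\sqrt n$ for some $T$ with $T_0\subseteq T\subseteq T_0\cup T_1$. Uniformly over $\beta,\gamma\in\mathcal B$,*

$$
P|\psi_\beta-\psi_\gamma|^2=O_P(n^{-1/2}),\qquad
\Big|\sum_{T_0}(\psi_\beta-\psi_\gamma)\Big|+\sum_{T_1}|\psi_\beta-\psi_\gamma|=o_P(\sqrt n).
$$

*Proof.* Using only $T_0$, choose $\beta_0$ with $L_{T_0}(\beta_0)\le\min(n,\inf L_{T_0}+1)$. Let $\ell_0(D)=\ell(\beta_0^\top\xi)$. Its level sets are half-spaces, so Lemma 1 gives, for all $s>0$,

$$
|T_0|\,P(\ell_0>s)\le2\,\#\{D\in T_0:\ell_0(D)>s\}+Ck.
$$

Taking $s=n/k$ gives $P(\ell_0>n/k)\le Ck/n$. Integrating over $0<s<n/k$ gives $P\min(\ell_0,n/k)\le C$. Since $|T_1|k/n\to0$, with probability tending to one no member of $T_1$ has loss above $n/k$. Hence $L_{T_1}(\beta_0)=O_P(\sqrt n)$.

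Losses are nonnegative, so every $\beta\in\mathcal B$ satisfies

$$
L_{T_0}(\beta)\le L_{T_0}(\beta_0)+L_{T_1}(\beta_0)+\sqrt n\le\inf L_{T_0}+O_P(\sqrt n).
$$

Let $\rho$ be the Hellinger affinity of Bernoulli laws with means $m(s)$ and $m(t)$. Then

$$
\{m(s)-m(t)\}^2\le1-\rho^2\le-2\log\rho=\ell(s)+\ell(t)-2\ell\{(s+t)/2\}.
$$

Summing over $T_0$ gives $\sum_{T_0}\{m(\beta^\top X)-m(\gamma^\top X)\}^2=O_P(\sqrt n)$, uniformly over $\mathcal B$. Lemma 1 transfers this bound to $P$. Because $A$ is independent of $W$, it controls the predictions under both arms, which proves the first claim.

As $P(\psi_\beta-\psi_\gamma)=0$, (7) bounds the sum over $T_0$ by $O_P(k^{1/2}n^{1/4}+k)$. The last part of Lemma 1 bounds the sum over $T_1$ by $O_P(n^{1/4}+k)$. Both are $o_P(\sqrt n)$. ∎

### A.3 A leave-one-out inequality

Lemma 2 lets us analyze any convenient approximate maximizer. We use the *auxiliary fit*

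$$
b(T)=\arg\min_\beta\sum_{i\in T}\ell\{\min(\beta^\top\xi_i,\log n)\}+\lambda|\beta|^2.
$$

The truncated loss is convex and lies between $\ell$ and $\ell+1/n$. Thus, for a fixed $T$ with $|T|\le n$, we have $L_T\{b(T)\}\le\inf L_T+2$ for all sufficiently small $\lambda$. Choose $\lambda=\lambda(n,P)>0$ so that, with probability at least $1-1/n$, this holds for every subset of size at most $n$ of an i.i.d. sample of size $2n$.

For a data set of size $n$, let $b$ be its auxiliary fit and $b_{-i}$ the fit without Subject $i$. Put

$$
\eta_i=b^\top\xi_i,\qquad q_i=m(\eta_i),\qquad t_i=(b-b_{-i})^\top\xi_i.
$$

**Lemma 3.** *For every data set of size $n$, we have $t_i\ge0$ and $\sum_iq_i\min(1,t_i)\le Ck$.*

*Proof.* The optimality condition is $\sum_jr_j\xi_j=2\lambda b$. Here $r_j=m(-\eta_j)$ if $\eta_j<\log n$, $r_j=0$ if $\eta_j>\log n$, and $r_j\in[0,m(-\log n)]$ if $\eta_j=\log n$. The solutions $r$ form a polytope. Choose a vertex, at which at most $p$ of the coordinates of the last kind lie strictly inside their interval. Those subjects contribute at most $p$ to the sum.

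If $r_i=0$, then $b_{-i}=b$ and $t_i=0$. Every remaining subject has $\eta_j\le\log n$ and $r_j=m(-\eta_j)$; call such subjects *active*.

Fix $i$, let $r'$ be multipliers for $b_{-i}$, and put $u_j=(b-b_{-i})^\top\xi_j$. Subtracting the two optimality conditions gives

$$
r_it_i=\sum_{j\ne i}(r_j'-r_j)u_j+2\lambda|b-b_{-i}|^2.
$$

Every term on the right is nonnegative by convexity, so $t_i\ge0$. For active $j$, the inequality $m'(x+y)\ge e^{-|y|}m'(x)$ gives

$$
|r_j'-r_j|\ge|m(-\eta_j+u_j)-m(-\eta_j)|\ge\tfrac12m'(\eta_j)\min(1,|u_j|).
$$

Therefore

$$
\sum_{j\ne i,\ j\text{ active}}m'(\eta_j)\varphi(u_j)\le2r_it_i.\tag{8}
$$

Subjects with $\eta_i<-\log n$ contribute at most 1 in total. Divide the other active subjects into $O(\log n)$ groups, in each of which $\eta_i$ varies by at most 1. Within a group $J$, both $q_i$ and $m'(\eta_i)=q_ir_i$ vary by a factor of at most $e$. Put $\varepsilon=\min_{J}q_j/7$ and $\tau_i=\min(1,t_i)$. It suffices to prove that $\varepsilon\sum_J\tau_i\le4p$.

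For $i\in J$, (8) and $\varphi(t_i)\le t_i$ give $\sum_{j\in J}\varphi(u_j)\le t_i/\varepsilon$. Since $\varphi(\theta x)\le\theta\varphi(x)$ for $0\le\theta\le1$, a multiple $w$ of $u$ satisfies

$$
w_i=\tau_i,\qquad\sum_{j\in J}\varphi(w_j)\le\tau_i/\varepsilon.\tag{9}
$$

We now adapt the determinant construction of Lewis (1978). Work in the span of $\{\xi_j:j\in J\}$. Let $H(x)=x$ for $x\le\varepsilon/2$ and $H(x)=\sqrt{2\varepsilon x}-\varepsilon/2$ otherwise. The function $\log\det M-\sum_JH(\xi_j^\top M\xi_j)$ tends to $-\infty$ when the positive definite matrix $M$ becomes unbounded or singular, so it has a maximizer. There,

$$
M^{-1}=\sum_J\omega_j\xi_j\xi_j^\top,\qquad s_j=\xi_j^\top M\xi_j,\qquad\omega_j=\min\{1,\sqrt{\varepsilon/(2s_j)}\}.
$$

Multiplying by $M$ and taking traces gives $\sum_J\min(s_j,\varepsilon/2)\le\sum_J\omega_js_j\le p$.

Suppose that $s_i\le\varepsilon/2$. Then $\xi_i=\sum_Jc_j\xi_j$ with $c_j=\omega_j\xi_j^\top M\xi_i$. These coefficients satisfy $\sum_Jc_j^2\le s_i$ and $|c_j|\le\omega_j\sqrt{s_js_i}\le\varepsilon/2$. Splitting according to whether $|w_j|\le1$, we obtain from (9) that

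$$
\tau_i=\sum_Jc_jw_j\le\sqrt{s_i\tau_i/\varepsilon}+\tau_i/2 .
$$

Hence $\varepsilon\tau_i\le4s_i$. If $s_i>\varepsilon/2$, we use $\varepsilon\tau_i\le\varepsilon$. In both cases $\varepsilon\tau_i\le4\min(s_i,\varepsilon/2)$, and summing completes the proof. ∎

**Lemma 4.** *Let $T_0$ be as in Lemma 2. With probability tending to one, every data set of size $n$ containing $T_0$ satisfies $\sum_i|\psi_b(D_i)-\psi_{b_{-i}}(D_i)|\le Ck$.*

*Proof.* Deleting Subject $i$ changes its prediction under its own arm by $m(\eta_i)-m(\eta_i-t_i)\le q_i\min(1,t_i)$. In the heterogeneous model, the fit for the other arm does not change, and Lemma 3 gives the result.

In the homogeneous model, let $\delta(\beta)$ be the difference between the two intercepts. By (2), the set $\mathcal W=\{w:\min_a\mathrm{Var}[Y(a)\mid W=w]\ge\kappa/2\}$ has probability at least $2\kappa$. On this set, each value of $(A,Y)$ has conditional probability at least $c$.

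Consider any $\beta$ with $L_{T_0}(\beta)\le n$; comparison with $\beta=0$ shows that $b$ is of this kind. For a fixed $K$, at most a fraction $2/K$ of $T_0$ has $\beta^\top\xi<-K$. By the uniform law of large numbers,

$$
P\{W\in\mathcal W,\ \max_a|\beta^\top X_{(a)}|>K\}\le C/K.
$$

For a sufficiently large constant $K$, it follows that $P\{\max_a|\beta^\top X_{(a)}|\le K\}\ge\kappa$. In particular, $|\delta(b)|\le2K$.

Every vector $d$ satisfies $\max_a|d^\top X_{(a)}|\ge|\delta(d)|/2$. Hence

$$
P\{|\beta^\top\xi|\le K,\ |d^\top\xi|\ge|\delta(d)|/2\}\ge\kappa\min_a\pi_a,
$$

and at least $cn$ members of $T_0$ lie in this event, uniformly in $\beta$ and $d$. Take $\beta=b$ and $d=b-b_{-i}$, and put $\delta_i=\delta(d)$. For large $n$, (8) gives $cn\varphi(\delta_i)\le t_i$, so $|\delta_i|\le t_i+C/n$.

For $a\ne A_i$, the signed logit $(2Y_i-1)b^\top X_{i(a)}$ is within $2K$ of $\eta_i$. Deletion lowers it by $t_i\pm\delta_i\in[-C/n,\,2t_i+C/n]$. The corresponding prediction therefore changes by at most $2e^{2K}q_i\min(1,t_i)+C/n$. Lemma 3 again gives the result. ∎

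### A.4 Mixed normality by a change of measure

Let $h(D)$ be a uniformly bounded, mean-zero vector of fixed dimension; it is needed only for Theorem 2. Put $\Psi_\beta=(\psi_\beta^\top,h^\top)^\top$. For a data set $\mathbf d=(d_1,\dots,d_n)$ with auxiliary fit $b$, define

$$
U(\mathbf d)=n^{-1/2}\sum_i\Psi_b(d_i),\qquad\Omega(\mathbf d)=P\Psi_b\Psi_b^\top.
$$

**Proposition 1.** *If $\mathbf D\sim P^n$, then $U(\mathbf D)$ is asymptotically $N(0,\Omega(\mathbf D))$.*

*Proof. Step 1: an exact identity.* Fix a vector $u$. At state $\mathbf d$, put $f_i=u^\top\Psi_{b_{-i}}$ and $\Lambda(\mathbf d)=n^{-1/2}\sum_if_i(d_i)$. The function $f_i$ does not depend on $d_i$, and $Pf_i=0$. Choose a constant $B>2\sup|u^\top\Psi_\beta|$.

Start a Markov process at $\mathbf D(0)\sim P^n$, and give each subject an independent Poisson clock of rate $B/\sqrt n$. When clock $i$ rings, draw a proposal $x\sim P$ and replace $d_i$ by $x$ with probability $\{f_i(x)-f_i(d_i)\}_+/B$. The generator is

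$$
\mathcal A\Phi(\mathbf d)=n^{-1/2}\sum_i\int\{\Phi(\mathbf d^{i\to x})-\Phi(\mathbf d)\}\{f_i(x)-f_i(d_i)\}_+\,P(dx).
$$

Integrate over $\mathbf d\sim P^n$ and interchange $x$ and $d_i$ in the term containing $\Phi(\mathbf d^{i\to x})$. Since $Pf_i=0$, this gives $P^n(\mathcal A\Phi)=P^n(\Lambda\Phi)$ for every bounded $\Phi$. The operator $\mathcal A-\Lambda$ is bounded, so its exponential also preserves $P^n$-means. By the Feynman–Kac formula,

$$
\mathbb E\Big[\Phi\{\mathbf D(1)\}\exp\Big(-\int_0^1\Lambda\{\mathbf D(s)\}\,ds\Big)\Big]=\mathbb E\,\Phi\{\mathbf D(0)\}.\tag{10}
$$

Identities of this type are classical for flows on Wiener space (Cruzeiro, 1983) and for driven Markov processes (Jarzynski, 1997).

*Step 2: the path.* Conditionally on the clocks, let $T_0$ contain the initial observations whose clocks do not ring by time 1. Let $T_1$ contain the other initial observations and all proposals. The number of rings is Poisson with mean $B\sqrt n$, so Lemmas 2 and 4 apply. Every state lies between $T_0$ and $T_0\cup T_1$, and still does so after a subject whose clock rings is deleted. With probability tending to one, the auxiliary fits of all these data sets belong to $\mathcal B$.

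Write $U_s,\Omega_s,\Lambda_s$ for the values at $\mathbf D(s)$. Let $\Psi_*$ use the initial auxiliary fit, and put $f_*=u^\top\Psi_*$ and $U_s^*=n^{-1/2}\sum_i\Psi_*\{D_i(s)\}$. Lemmas 2 and 4 give, uniformly for $s\le1$,

$$
U_s=U_s^*+o_P(1),\qquad\Omega_s=\Omega_0+o_P(1),\qquad\Lambda_s=u^\top U_s+o_P(1).\tag{11}
$$

In the natural filtration of the process and its clocks, $U^*$ has jumps of size $O(n^{-1/2})$ at rate $O(\sqrt n)$. Its martingale part is therefore uniformly $O_P(n^{-1/4})$. Its drift at state $\mathbf d$ is

$$
\frac1n\sum_i\int\{\Psi_*(x)-\Psi_*(d_i)\}\{f_i(x)-f_i(d_i)\}_+\,P(dx).
$$

Replacing $f_i$ by $f_*$ changes this by at most

$$
\frac Cn\sum_i|f_i-f_*|(d_i)+\frac Cn\sum_iP|f_i-f_*|.
$$

The first term is uniformly $o_P(1)$ by Lemmas 1, 2 and 4. For the second, compensation of the Poisson clocks gives

$$
\mathbb E\int_0^1\frac1n\sum_iP|f_i-f_*|\,ds=\frac1{B\sqrt n}\,\mathbb E\sum_{\text{rings}}P|f_i-f_*|,
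$$

where each summand on the right refers to the ringing subject just before the ring. The largest summand is bounded, and is $o_P(1)$ by Lemma 2. The number of rings divided by $\sqrt n$ is bounded in $L^2$, so the expectation tends to zero.

The remaining drift is $n^{-1}\sum_iF\{\Psi_*(d_i)\}$, where

$$
F(y)=\int\{\Psi_*(x)-y\}\big[u^\top\{\Psi_*(x)-y\}\big]_+\,P(dx).
$$

All possible $F$ are uniformly bounded and Lipschitz on a bounded set of fixed dimension. They can thus be approximated uniformly by finitely many fixed Lipschitz functions, and the uniform law of large numbers on $T_0$ applies. With $\Delta=\Psi_*(D)-\Psi_*(D')$ for independent new observations, symmetry shows that the drift is, up to $o_P(1)$,

$$
P^2\{\Delta(u^\top\Delta)_+\}=\tfrac12P^2(\Delta\Delta^\top)u=\Omega_0u.
$$

Together with (11), this yields

$$
U_1=U_0+\Omega_0u+o_P(1),\qquad\int_0^1\Lambda_s\,ds=u^\top U_0+\tfrac12u^\top\Omega_0u+o_P(1).\tag{12}
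$$

*Step 3: the limit.* Take $\Phi=1$ in (10). Markov's inequality and (12) show that $-u^\top U_0$ is bounded above in probability for every $u$. Hence $(U_0,\Omega_0)$ is tight. Its law does not depend on $u$. Let $(U,\Omega)$ be a subsequential limit, and define

$$
(\mathcal T_ug)(y,\Omega)=g(y+\Omega u,\Omega)\exp(-u^\top y-u^\top\Omega u/2).
$$

For bounded continuous $g\ge0$, (10)–(12) and Fatou's lemma give $\mathbb E\,\mathcal T_ug\le\mathbb E\,g$ under the limit law. Monotone convergence removes the boundedness requirement. Since $\mathcal T_{-u}\mathcal T_ug=g$, the inequality for $-u$ gives the reverse inequality, so equality holds.

Taking $g$ to depend only on $\Omega$, we obtain $\mathbb E[e^{-u^\top U}\mid\Omega]=e^{u^\top\Omega u/2}$ for every $u$. Thus $U$ is $N(0,\Omega)$ given $\Omega$. ∎

### A.5 Proofs of Theorems 1 and 2

**Theorem 1.** Apply Lemma 2 with $T_1$ empty. With probability tending to one, $\mathcal B$ contains the auxiliary fit and all near-MLEs. Hence (3) gives (c), and Proposition 1 gives (a).

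Each variance estimator is a Lipschitz function of sample moments covered by Lemma 1, on the event that both arm proportions are bounded away from zero. This proves consistency of the first estimator. For any $\beta$, direct expansion shows that the population version of (4) differs from $V(\beta)$ by $O(\max_a|\mathbb E[Y(a)-m(\beta^\top X_{(a)})]|^2)$. At $\hat\beta$, this is $o_P(1)$ by (1) and the uniform law of large numbers. Thus the second estimator is also consistent.

Finally, normalize $c_n$ and pass to a subsequence along which it converges. Part (a) and $V(\hat\beta)\succeq\kappa I_2$ give the limit of $T_{c_n}$. ∎

**Theorem 2.** Take an infinite i.i.d. sequence $D_1,D_2,\dots$ from $P$. Let $n_{sa}$ count its first $n$ members with $(S,A)=(s,a)$. Run the stratified design on $S_1,\dots,S_n$ with independent randomness, obtaining counts $n^\circ_{sa}$. Form $T^\circ$ by taking the first $n^\circ_{sa}$ members of the sequence in each cell. Given all the labels $(S_i,A_i)$ and the design, these are independent draws from the laws $P(\cdot\mid s,a)$. Placed in the order given by the design, they have the law of the stratified trial.

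Fix $K$. Let $T_0$ contain the first $n-\lceil K\sqrt n\rceil$ observations, and $T_1$ the next $2\lceil K\sqrt n\rceil$. We have $n^\circ_{sa}-n_{sa}=O_P(\sqrt n)$, and the cell probabilities are bounded below. Thus the probability that $T_0\subseteq T^\circ\subseteq T_0\cup T_1$ tends to one as $n\to\infty$ and then $K\to\infty$. We work on this event.

Let $\beta_0=b(T_0)$, let $b$ be the auxiliary fit on the first $n$ observations, and put $h_s=I(S=s)\{I(A=2)-\pi_2\}$. The members of $T_1$ are independent given $T_0$, the labels and the design. Therefore, using (5),

$$
\begin{aligned}
\sum_{T^\circ}\psi_{\beta_0}-\sum_{i\le n}\psi_{\beta_0}(D_i)
&=\sum_{s,a}(n^\circ_{sa}-n_{sa})\,P(\psi_{\beta_0}\mid s,a)+O_P(n^{1/4})\\
&=-\sum_sc_s(\beta_0)\sum_{i\le n}h_s(D_i)+o_P(\sqrt n).
\end{aligned}
$$

Lemma 2 allows us to interchange $\beta_0$, $b$ and a near-MLE $\hat\beta$ computed from $T^\circ$. Consequently,

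$$
\sqrt n(\hat\mu-\mu)=n^{-1/2}\sum_{i\le n}\Big\{\psi_b-\sum_sc_s(b)h_s\Big\}(D_i)+o_P(1).
$$

The $h_s$ are uncorrelated, with $Ph_s^2=\pi_1\pi_2\,\mathrm{pr}(S=s)$ and $c_s(b)=P(\psi_bh_s)/Ph_s^2$. Thus $c_s(b)$ is a continuous function of $\Omega$, and the expression in braces has covariance $V^\circ(b)=V^\circ(\hat\beta)+o_P(1)$. Proposition 1 with $h=(h_s)_s$ gives the limit.

Each $h_s$ is a function of $(A,W)$, so conditioning gives $V^\circ\succeq\kappa I_2$. The variance estimators are consistent as before, because $T^\circ$ differs from $T_0$ by $O(\sqrt n)$ subjects. ∎

### A.6 Proof of Theorem 3

**A four-parameter block.** Consider logits $\zeta+\gamma^\top w$, with parameter $\beta=(\zeta,\gamma)\in\mathbb R\times\mathbb R^3$. Let $e_1,e_2,e_3$ be the coordinate vectors, and put

$$
v(\theta)=(\cos\theta,\sin\theta,1)^\top,\quad u(\theta)=(-\cos\theta,-\sin\theta,1)^\top,\quad
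\mathcal K=\{\gamma:u(\theta)^\top\gamma\ge0\text{ for all }\theta\}.
$$

The nonzero boundary points of the circular cone $\mathcal K$ are $\rho v(\theta)$ with $\rho>0$. Call a minimizer of a smooth convex function $F$ over $\mathbb R\times\mathcal K$ *regular* if $\gamma\ne0$ and $\nabla F\ne0$ there. At such a point, $\gamma=\rho v(\theta)$ and $\nabla F=(0,\chi u(\theta))$ with $\rho,\chi>0$.

Take four equally likely *anchors* $w\in\{0,e_1,e_2,e_3\}$, with response probabilities $m(\gamma_\circ^\top w)$. Fix $\gamma_\circ\notin\mathcal K$ close to $v(0)$. The constrained minimizer of the expected loss is then close to $(0,v(0))$, and the unconstrained minimizer is infeasible, so the former is regular.

Put $\nu=(\log n)^{3/2}$ and $d=\lfloor(\log n)/10\rfloor$. A *root* is a table of counts for the eight anchor–outcome pairs, with total at most $8\nu$ and proportions within a small constant of their probabilities. If that constant is small enough, every root has a strictly convex, coercive loss whose constrained minimizer is regular. A *history* of depth $l\le d$ is a root followed by nonnegative integers $j_1,\dots,j_l$ whose sum is at most $2d$.

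**Lemma 5.** *One can attach a point of $\mathbb R^3$, called a trap, to every history of depth less than $d$, and a point called a wall to every history of depth $d$, so that the following holds. Histories of equal depth may share a trap, and all traps and walls have outcome 1.*

*Let $\omega=(\text{root},j_1,\dots,j_d)$ be a history. Call the trap attached to its initial segment of depth $l-1$ its $l$th trap. Suppose that a sample of size at most $n$ consists of this root, $j_l$ copies of the $l$th trap for each $l$, at least one copy of the wall of $\omega$, and any numbers of other traps and walls. Then the MLE has fitted probability at least $1-1/n$ at every sampled trap and wall, and at most $1/2$ at the $l$th trap whenever $j_l=0$.*

*Proof.* Keep $n$ fixed and let an auxiliary number $R$ tend to infinity. Constants in this proof may depend on $n$, but not on $R$. For a history $\omega$, let $F_\omega$ be the loss of its root and its own traps, with the stated multiplicities. Let $\beta_\omega$ minimize $F_\omega$ over $\mathbb R\times\mathcal K$.

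Put $M_0=R$. We choose traps at level $l$ with norm $O(M_l)$, where $M_l=R^{x_l}$ and the exponents increase rapidly. We do so inductively, ensuring that a history $\omega'$ of depth $l$ and its parent $\omega$ satisfy

$$
|\beta_{\omega'}-\beta_\omega|+|\nabla F_{\omega'}(\beta_{\omega'})-\nabla F_\omega(\beta_\omega)|+(F_{\omega'}-F_\omega)(\beta_{\omega'})=O(M_l^{-1/2}).\tag{13}
$$

By (13), each minimizer constructed so far, and its gradient, converge to those of its root. Hence $\beta_\omega$ is regular, with angle $\theta_\omega$ and with $\rho_\omega,\chi_\omega$ bounded away from zero and infinity. The root loss is locally strongly convex, so for all $\beta=(\zeta,\gamma)$,

$$
F_\omega(\beta)\ge F_\omega(\beta_\omega)+\chi_\omega u(\theta_\omega)^\top\gamma+c\varphi(|\beta-\beta_\omega|).\tag{14}
$$

To construct level $l$, consider the finitely many angles at depth $l-1$. Pass to a subsequence of $R$ along which the logarithm of each pairwise angular distance, divided by $\log R$, converges in $[-\infty,0]$. Pairs with limit $-\infty$ define clusters. Distances within a cluster are smaller than every power of $1/R$. Distances between clusters exceed $5a$, where $a=R^{-x}$ for some fixed $x>0$.

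Write $M=M_l$. To all histories in a cluster with representative angle $\theta_0$, attach the trap

$$
w=M\{u(\theta_0-a)-(1-\cos a)e_3\}-(\log M)e_3.
$$

It satisfies

$$
w^\top v(\theta)=M\{\cos a-\cos(\theta-\theta_0+a)\}-\log M.
$$

Its logit at $\beta_\omega$ tends to $-\infty$ if $\omega$ belongs to the cluster. If $\omega$ belongs to another cluster, the logit is at least $cMa^2$ for large $x_l$.

We verify (13). It is immediate if $j_l=0$. Otherwise, rotate $\gamma_\omega$ through the angle $\Delta=C\log M/(aM)$. For large $C$, this raises the logit of the trap above $2\log M$. The Hessian of $F_\omega$ is $O(M_{l-1}^2)$, and the linear term in its change is $\chi_\omega\rho_\omega(1-\cos\Delta)$. Thus

$$
F_{\omega'}(\beta_{\omega'})\le F_\omega(\beta_\omega)+Q(\log M)^2/M^2,
$$

where $Q$ denotes a factor bounded by a power of $R$ that does not depend on $x_l$. By (14), the displacement is at most $Q\log M/M$, and the new trap loss is at most $Q(\log M)^2/M^2$. Since $|\ell'|\le\ell$, the gradient changes by at most $Q(\log M)^2/M$. This proves (13) for large $x_l$. We also take $x_l$ large enough that $M_{l-1}M_l^{-1/2}\to0$ and $M_l^{-1/2}=o(a^2)$.

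Now let $\omega$ have depth $d$. Displacements after level $l$ change the logit of a level-$l$ trap by $o(1)$, and the displacement at level $l$ changes it by $o(M_la^2)$. Therefore, at $\beta_\omega$:

- its own traps with $j_l=0$ have logits tending to $-\infty$;
- its own traps with $j_l\ge1$ have losses tending to zero;
- all other traps have logits at least $R$.

Put $M=M_d^8$ and give $\omega$ the wall $Mu(\theta_\omega)$. Write the sample loss as $F_\omega+E$, where $E\ge0$ is the loss from walls and other traps. At $\beta_\omega+(0,M^{-1/2}e_3)$, every wall has logit at least $M^{1/2}-O(1)$, because $\gamma_\omega\in\mathcal K$. Hence the unconstrained minimum of the sample loss is at most $F_\omega(\beta_\omega)+O(M^{-1/2})$.

The wall of $\omega$ is sampled and $\ell(t)\ge-t$, so $u(\theta_\omega)^\top\gamma\ge-\{|\zeta|+E(\beta)\}/M$ for all $\beta$. Substituting in (14), we find that the MLE satisfies

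$$
\varphi(|\hat\beta-\beta_\omega|)+E(\hat\beta)=O(M^{-1/2}).
$$

Thus $E(\hat\beta)\to0$ and $|\hat\beta-\beta_\omega|=O(M_d^{-2})$, so all trap logits change by $o(1)$. There are finitely many samples to consider, and a sufficiently large $R$ proves the lemma. ∎

**Part (a).** Give each trap probability $1/n$, and each wall and anchor probability $\nu/n$. Treat these points as separate categories even if some coincide. There are at most $(8\nu+1)^8(d+1)8^d$ histories, so one such block has probability at most $n^{-3/4}$ for large $n$.

Use $K=\min\{\lfloor(p-2)/8\rfloor,\lfloor\sqrt n\rfloor\}$ disjoint blocks. A subject at point $w$ of a block has $Z\in\mathbb R^{4K}$ equal to $(1,w)$ in that block's coordinates and zero elsewhere. Let $Y(2)$ be the outcome specified above, and let $Y(1)=1-Y(2)$.

The remaining subjects form a base group of probability at least $1-n^{-1/4}$. They have $Z=0$ and Bernoulli potential outcomes with means $1/2+o(1)$, chosen so that $\mu_1=\mu_2$. This law belongs to $\mathcal P_p$ for large $n$. Its likelihood separates over arms, blocks and the base group.

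The total variation distance between $\mathrm{Bin}(n,q)$ and $\mathrm{Poisson}(nq)$ is at most $q$ (Barbour and Hall, 1984). We may therefore treat the counts in the blocks, by point, arm and outcome, as independent Poisson variables. Since $\nu/\log n\to\infty$, with probability tending to one the anchor counts form a root and all walls are sampled, in every block and both arms. In particular, the MLE exists uniquely with probability tending to one.

Let $f_a$ be the fit for $Y(2)$ obtained from Arm $a$ within the blocks. The two g-computation predictions there are $f_2$ and $1-f_1$. Let $n_0$ be the size of the base group and $\bar Y_a$ its arm means. The score equations for the block intercepts give

$$
n(\hat\mu_2-\hat\mu_1)=n_0(\bar Y_2-\bar Y_1)+\sum_{i\in\text{blocks}}\{Y_i(2)-Y_i(1)\}+\mathcal E,\tag{15}
$$

where

$$
\mathcal E=\sum_a\ \sum_{i\in\text{blocks},\,A_i\ne a}\{f_a(W_i)-Y_i(2)\}.
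$$

Fix an arm $a$ and a block, and follow the history determined by its counts. Each step examines a new trap. The successive counts $j_l$ in Arm $a$, and the counts $j_l'$ at the same traps in the other arm, are thus independent Poisson variables with means $\pi_a$ and $1-\pi_a$. Call the block *good* if this history reaches depth $d$ without its sum exceeding $2d$. This fails with probability at most $e^{-cd}$.

Every trap and wall makes a nonpositive contribution to $\mathcal E$. In a good block, Lemma 5 bounds their contribution above by $-\frac12\sum_lI(j_l=0)j_l'$. By the law of large numbers, this is at most $-cd$ with probability tending to one. Markov's inequality, applied to the fraction of blocks for which this fails, shows that the total contribution of traps and walls is at most $-cKd$ with probability tending to one.

For the anchors, let $N_t$ and $N_t'$ be the counts in Arm $a$ and the other arm for the eight pairs $t=(w,y)$, where $y$ is the value of $Y(2)$. Let $r_t=f_a(w)-y$. In a good block, Lemma 5 and the intercept equation give $|\sum_tN_tr_t|\le1$. The anchor contribution $\sum_tN_t'r_t$ is therefore at most

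$$
C+\sum_t|N_t'-(1-\pi_a)N_t/\pi_a|,
$$

which has mean $O(\sqrt\nu)=o(d)$. If the block is not good, the contribution is at most $\sum_tN_t'$, which adds $O(\nu e^{-cd})$ to the mean. Hence $\mathcal E\le-cKd$ with probability tending to one.

Given the block subjects, the first two terms of (15), divided by $\sqrt n$, are asymptotically $N(0,1/(4\pi_1\pi_2))$. The blocks contain $o_P(n)$ subjects, so either estimator of the variance of $\sqrt n(\hat\mu_2-\hat\mu_1)$ converges to $1/(4\pi_1\pi_2)$. The studentized difference is thus asymptotically a standard normal variable plus a shift determined by the block subjects. The shift has magnitude at least

$$
cKd/\sqrt n\ \ge\ c'\min(p\log n/\sqrt n,\ \log n),
$$

which proves (a).

**Part (b).** Replace the blocks by $K=\min(p-2,\lfloor n^{3/4}\rfloor)$ categories. Each has probability $1/n$, its own indicator covariate, and outcomes $Y(2)=1$, $Y(1)=0$. Choose the base group as before.

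Comparison with the fit that optimizes the base group and sets all indicator coefficients to zero shows that the excess loss in the base group is $O_P(K)=o_P(n)$. Both fitted base probabilities therefore tend to $1/2$, and the difference of intercepts tends to zero. In (3), replacing the two base predictions by $1/2$ changes the sum by $o_P(\sqrt n)$.

Consider a category with arm counts $j_1,j_2$ and total $J\ge1$. The approximate score equation for its indicator makes both its predictions equal to $j_2/J+o_P(1)$, uniformly over categories. Its contribution to $\sum_i(\psi_{2,\hat\beta}-\psi_{1,\hat\beta})(D_i)$ is

$$
\frac{j_1j_2}{\pi_1\pi_2J}+J\,o_P(1).
$$

Given $J$, the leading term has mean $J-1$, whereas predictions fixed in advance would give mean $J$. The number of nonempty categories is $\{1-e^{-1}+o_P(1)\}K$, and the centred leading terms sum to $O_P(\sqrt K)$. Thus $\sqrt n(\hat\mu_2-\hat\mu_1)$ is an asymptotically $N(0,1/(4\pi_1\pi_2))$ variable minus $\{1-e^{-1}+o_P(1)\}K/\sqrt n$. The variance estimators have the same limit as in part (a), and (b) follows. ∎
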